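\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HLS}{{\operatorname{HLS}}}
\newcommand{\letb}{\mathrel{\le_{t}}}
\newcommand{\lttb}{\mathrel{<_{t}}}
\newcommand{\bfn}{{\underline{n}}}
\newcommand{\bfr}{{\underline{r}}}
\newcommand{\bfX}{{\bm{X}}}
\newcommand{\bfY}{{\bm{Y}}}
\newcommand{\bft}{{\bm{t}}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ol}{\overline}

\title[A short proof of skew HLS reciprocity]
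{A Short Proof of Reciprocity for Skew Hall--Littlewood--Schubert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin and Bauer proved that the skew Hall--Littlewood--Schubert series are
self-reciprocal, thereby unifying theorems of Carnevale, Schein and Voll and of
Maglione and Voll. We give a short proof of their theorem, in full generality.
It inverts no matrix and evaluates no alternating sum over chains; the only
$q$-identity it needs is the Durfee square identity. The same method answers
their question on arbitrary multisets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Skew Hall--Littlewood--Schubert series were defined by Adin and Bauer~\cite{AB}.
These rational functions count weighted chains in a poset. They include the
generalized Igusa functions of Carnevale, Schein and Voll~\cite{CSV} and the
Hall--Littlewood--Schubert series of Maglione and Voll~\cite{MV}, two families
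that arise in the enumeration of ideals and lattices. The main theorem
of~\cite{AB} is a functional equation under inversion of all the variables.

Our purpose is to give a simpler proof of that theorem. We begin by recalling
its statement. Write $\NN_0 \coloneqq \{0,1,2,\dots\}$.

\begin{defn}\label{def:poset}
Let $n,r\in\NN_0$ and $\bfn,\bfr\in\NN_0^g$.
\begin{enumerate}[label=(\alph*)]
\item Put $P_{n,r}\coloneqq\{0,\dots,r\}\times\{0,1\}^n$. For
$a=(a_0,\dots,a_n)\in P_{n,r}$ let
\[
  s_j(a)\coloneqq \sum_{0\le k<j}a_k \qquad (0\le j\le n+1).
\]
In the \emph{tableau order}, $a\letb b$ means that $s_j(a)\le s_j(b)$ for
every~$j$.
\item Put $P_{\bfn,\bfr}\coloneqq P_{n_1,r_1}\times\dots\times P_{n_g,r_g}$,
ordered componentwise. Its least and greatest elements are denoted by $\hat0$
and $\hat1$.
\end{enumerate}
\end{defn}

Take a variable $X_c$ for each $c\ne\hat0$ in $P_{\bfn,\bfr}$, and variables
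$Y_{i,j}$ for $1\le i\le g$ and $0\le j\le n_i$. Each pair
$a,b\in P_{\bfn,\bfr}$ has a weight $w_{a,b}\in\ZZ[\bfY]$, given in
Definition~\ref{def:w} below.

\begin{defn}\label{def:HLS}
The \emph{skew Hall--Littlewood--Schubert series} is
\[
  \HLS_{\bfn,\bfr}(\bfY;\bfX)\coloneqq
  \sum_{k\ge0}\ \sum_{\hat0\lttb c_1\lttb\dots\lttb c_k\letb\hat1}
  w_{\hat0,c_1}w_{c_1,c_2}\cdots w_{c_k,\hat1}
  \prod_{l=1}^{k}\frac{X_{c_l}}{1-X_{c_l}},
\]
where the term for $k=0$ is $w_{\hat0,\hat1}$.
\end{defn}

\begin{theorem}[{Skew $\HLS$ reciprocity \cite[Theorem~1.4]{AB}}]\label{t:main}
Let $\bfn,\bfr\in\NN_0^g$, and put
\[
  N\coloneqq\sum_{i=1}^g(n_i+r_i),\qquad
  K(\bfY)\coloneqq\prod_{i=1}^g\Bigg(Y_{i,0}^{\binom{r_i}{2}}
  \prod_{j=1}^{n_i}Y_{i,j}^{r_i+j-1}\Bigg).
\]
Then
\[
  \HLS_{\bfn,\bfr}(\bfY^{-1};\bfX^{-1})
  =(-1)^N X_{\hat1}\,K(\bfY)^{-1}\,\HLS_{\bfn,\bfr}(\bfY;\bfX).
\]
\end{theorem}

The series does not involve $X_{\hat0}$, and we set $X_{\hat0}\coloneqq1$
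throughout. This affects the statement only in the degenerate case $N=0$, where
$\hat0=\hat1$ and the series equals~$1$.

The case $\bfn=(0,\dots,0)$ of Theorem~\ref{t:main} is \cite[Theorem~3.8]{CSV}.
The case $g=1$, $r_1=0$, with all the $Y$-variables equal, is
\cite[Theorem~A]{MV}, which was proved by $p$-adic integration. The only earlier
proof of the general case that we know is the one in \cite[Section~5]{AB}. It
has two stages. First, a formula for the inverse of the matrix $(w_{a,b})$ is
verified by an induction with block matrices. Then, following an idea of Sanyal,
the inverted series is rearranged as a double sum over chains and their
refinements, and the inner sums are evaluated by the alternating chain formula
for the inverse of a unitriangular matrix.

Our proof uses neither stage. We write down explicit products $G_a$ in auxiliary
variables, and show that
\[
  G_b=\sum_a w_{a,b}F_a ,
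\]
where $F_a$ is, up to a signed monomial, $G_a$ with its variables inverted. This
comes down to the Durfee square identity and the two equalities
\[
  (1-u)+u=1,\qquad (1-u)+(1-v/u)\,u=1-v .
\]
Inverting the variables exchanges the families $F$ and $G$, so the reverse
expansion requires no further computation. A single linear map turns it into the
recursion that determines $\HLS_{\bfn,\bfr}(\bfY^{-1};\bfX^{-1})$, and the
theorem follows. The idea of viewing weights as the transition matrix between a
basis and its image under an involution comes from Kazhdan--Lusztig
theory~\cite{KL} and Stanley's theory of kernels~\cite{Stanley}. What we add is
the explicit basis, and its use in deducing reciprocity.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
recalls the Durfee square identity, and Section~\ref{sec:def} defines the
weights. Theorem~\ref{t:main} is proved in Section~\ref{sec:proof}.
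Section~\ref{sec:further}, on which the proof does not depend, comments on
related work and solves \cite[Problem~6.2]{AB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Inversion of variables}

For a rational function $f$ over $\QQ$, let $\ol f$ be the result of replacing
every variable by its inverse. The map $f\mapsto\ol f$ is an involutive field
automorphism. A \emph{signed monomial} is a monomial multiplied by $\pm1$. Every
signed monomial $\kappa$ satisfies $\ol\kappa=\kappa^{-1}$.

\subsection{\texorpdfstring{$Y$}{Y}-binomial coefficients and Durfee squares}

For $0\le\alpha\le\beta$, the $Y$-binomial coefficient $\binom\beta\alpha_Y$ is
the generating function, by size, of the Young diagrams that fit in an
$\alpha\times(\beta-\alpha)$ rectangle \cite[Theorem~3.1]{Andrews}. It is zero
for $\alpha>\beta$. We need the following classical identity, usually attributed
to Cauchy, and we recall its standard proof.

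\begin{lemma}[Durfee square identity]\label{t:durfee}
For $\beta\in\NN_0$,
\[
  \frac{1}{\prod_{k=1}^{\beta}(1-tY^k)}
  =\sum_{\alpha=0}^{\beta}\binom\beta\alpha_Y
  \frac{t^\alpha Y^{\alpha^2}}{\prod_{k=1}^{\alpha}(1-tY^k)} .
\]
\end{lemma}

\begin{proof}
The left side counts partitions with parts at most $\beta$, where $t$ marks the
number of parts and $Y$ marks the size. The diagram of such a partition consists
of a largest square in its top left corner, say $\alpha\times\alpha$; a diagram
inside an $\alpha\times(\beta-\alpha)$ rectangle, to the right of the square;
and a partition with parts at most $\alpha$, below the square.
\end{proof}

\section{Main definitions}\label{sec:def}

In this section we recall the weights of \cite[Section~3.1]{AB}, written with
one factor for each coordinate.

\begin{defn}\label{def:w}
For $a,b\in P_{n,r}$ let $\Delta_j(a,b)\coloneqq s_j(b)-s_j(a)$, and put
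\[
  w^{[0]}_{a,b}\coloneqq\binom{b_0}{a_0}_{Y_0},\qquad
  w^{[j]}_{a,b}\coloneqq
  \begin{cases}
    1-Y_j^{\Delta_j(a,b)}, &\text{if }(a_j,b_j)=(1,0);\\
    1,&\text{otherwise}
  \end{cases}
  \qquad(1\le j\le n).
\]
The \emph{weight} $w_{a,b}$ is $\prod_{j=0}^n w^{[j]}_{a,b}$ if $a\letb b$, and
is $0$ otherwise. For $a,b\in P_{\bfn,\bfr}$, the weight $w_{a,b}$ is the
product of the weights of the $g$ pairs of components, with $Y_{i,j}$ in place
of $Y_j$ in the $i$-th component.
\end{defn}

In particular, $w_{a,a}=1$. The separate treatment of the case
$a\not\le_t b$ is unnecessary, as is implicit in the proof of
\cite[Lemma~5.3]{AB}.

\begin{observation}\label{t:product}
The equality $w_{a,b}=\prod_{j=0}^n w^{[j]}_{a,b}$ holds for all
$a,b\in P_{n,r}$.
\end{observation}

\begin{proof}
Suppose that $a\not\le_t b$, and take the least $j$ with $\Delta_{j+1}(a,b)<0$.
If $j=0$, then $a_0>b_0$. If $j\ge1$, then $\Delta_j(a,b)=0$ and
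$(a_j,b_j)=(1,0)$. In both cases $w^{[j]}_{a,b}=0$.
\end{proof}

\section{Proof of reciprocity}\label{sec:proof}

Lemma~\ref{t:criterion} reduces reciprocity, on any poset, to the existence of a
suitable expansion. Lemma~\ref{t:expansion} supplies this expansion for
$P_{n,r}$, and Theorem~\ref{t:main} follows by taking products.

\subsection{A criterion for reciprocity}

Let $P$ be a finite poset with a least element $\hat0$. Let
$w_{a,b}\in\ZZ[\bfY]$, for $a,b\in P$, satisfy $w_{a,a}=1$, and $w_{a,b}=0$
unless $a\le b$. As before, $X_{\hat0}=1$ and the other $X_c$ are variables. For
$b\in P$ define
\[
  H_b\coloneqq\sum_{k\ge0}\ \sum_{\hat0<c_1<\dots<c_k\le b}
  w_{\hat0,c_1}w_{c_1,c_2}\cdots w_{c_k,b}
  \prod_{l=1}^{k}\frac{X_{c_l}}{1-X_{c_l}},
\]
where the term for $k=0$ is $w_{\hat0,b}$. This is an element of the field
$\Bbbk\coloneqq\QQ(\bfY,\bfX)$. Let $\bft$ be a set of additional variables.

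\begin{lemma}\label{t:criterion}
For each $a\in P$, let $F_a,G_a\in\Bbbk(\bft)$ and let $\kappa_a$ be a signed
monomial in $\bfY$, with $\kappa_{\hat0}=1$. Suppose that the $F_a$ are linearly
independent over $\Bbbk$, and that
\begin{equation}\label{eq:FG}
  F_b=\kappa_b\,\ol{G_b}
  \qquad\text{and}\qquad
  G_b=\sum_{a\in P}w_{a,b}F_a
  \qquad(\forall\,b\in P).
\end{equation}
Then $\ol{H_b}=\kappa_b^{-1}X_bH_b$ for all $b\in P$.
\end{lemma}

\begin{proof}
Expand each $X_c/(1-X_c)$ as a geometric series. Since $w_{c,c}=1$, this writes
$H_b$ as the sum of $w_{\hat0,c_1}\cdots w_{c_k,b}\,X_{c_1}\cdots X_{c_k}$ over
all multichains $\hat0<c_1\le\dots\le c_k\le b$. Sorting them by $a=c_k$, with
$a=\hat0$ for $k=0$, gives
\begin{equation}\label{eq:rec}
  H_{\hat0}=1,\qquad H_b=\sum_a w_{a,b}X_aH_a .
\end{equation}
Hence $h_b=\ol{H_b}$ is a solution of the system
\begin{equation}\label{eq:recbar}
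  h_{\hat0}=1,\qquad h_b=\sum_a \ol{w_{a,b}}\,X_a^{-1}h_a .
\end{equation}
It is the only solution, because for $b\ne\hat0$ the system expresses
$(1-X_b^{-1})h_b$ in terms of the $h_a$ with $a<b$.

Define a $\Bbbk$-linear map $\ell$ from the span of the $F_a$ to $\Bbbk$ by
$\ell(F_a)\coloneqq X_aH_a$. By \eqref{eq:FG} and \eqref{eq:rec} we have
$\ell(G_b)=H_b$. The first equation in \eqref{eq:FG} gives
$\ol{G_b}=\kappa_b^{-1}F_b$ and $\ol{F_a}=\kappa_a^{-1}G_a$, so inverting the
variables in the second yields
\begin{equation}\label{eq:reverse}
  \kappa_b^{-1}F_b=\sum_a\ol{w_{a,b}}\,\kappa_a^{-1}G_a .
\end{equation}
Applying $\ell$, we get
$\kappa_b^{-1}X_bH_b=\sum_a\ol{w_{a,b}}\,\kappa_a^{-1}H_a$. Thus
$h_b=\kappa_b^{-1}X_bH_b$ also solves \eqref{eq:recbar}, and therefore equals
$\ol{H_b}$.
\end{proof}

\subsection{An expansion over \texorpdfstring{$P_{n,r}$}{P(n,r)}}

Take variables $t_0,\dots,t_n$. For $a\in P_{n,r}$ put
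$u_j(a)\coloneqq t_jY_j^{s_j(a)}$, and define $\kappa_a$, $G_a$ and $F_a$ to be
the products, over $0\le j\le n$, of the following factors.
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{l|ccc}
 & \kappa_a^{[j]} & G_a^{[j]} & F_a^{[j]}\\ \hline
 j=0
 & (-1)^{a_0}Y_0^{\binom{a_0}{2}}
 & \dfrac{1}{\prod_{k=1}^{a_0}(1-t_0Y_0^k)}
 & \dfrac{t_0^{a_0}Y_0^{a_0^2}}{\prod_{k=1}^{a_0}(1-t_0Y_0^k)}\\
 j\ge1,\ a_j=0
 & Y_j^{s_j(a)}
 & \dfrac{1-u_j(a)}{1-t_j}
 & \dfrac{1-u_j(a)}{1-t_j}\\
 j\ge1,\ a_j=1
 & -Y_j^{s_j(a)}
 & \dfrac{1}{1-t_j}
 & \dfrac{u_j(a)}{1-t_j}
\end{array}
\]

\begin{lemma}\label{t:expansion}
These functions satisfy \eqref{eq:FG} for $P=P_{n,r}$.
\end{lemma}

\begin{proof}
In each row of the table $F_a^{[j]}=\kappa_a^{[j]}\,\ol{G_a^{[j]}}$, by
$1-x^{-1}=-x^{-1}(1-x)$ and, in the first row,
$\binom{a_0}{2}+\binom{a_0+1}{2}=a_0^2$. This is the first equation.

For the second, fix $b$. By Observation~\ref{t:product},
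\[
  \sum_a w_{a,b}F_a
  =\sum_{a_0=0}^{r}w^{[0]}_{a,b}F^{[0]}_a\
   \sum_{a_1=0}^{1}w^{[1]}_{a,b}F^{[1]}_a\ \cdots\
   \sum_{a_n=0}^{1}w^{[n]}_{a,b}F^{[n]}_a ,
\]
where the sums can be nested since $w^{[j]}_{a,b}F^{[j]}_a$ depends on $a$ only
through $a_0,\dots,a_j$. We claim that, for any values of $a_0,\dots,a_{j-1}$,
\begin{equation}\label{eq:local}
  \sum_{a_j}w^{[j]}_{a,b}F^{[j]}_a=G^{[j]}_b .
\end{equation}
For $j=0$ this is Lemma~\ref{t:durfee}. For $j\ge1$ put $u=u_j(a)$ and
$v=u_j(b)$. Then $u$ does not depend on $a_j$, and $Y_j^{\Delta_j(a,b)}=v/u$.
After multiplication by $1-t_j$, the claim reads
\[
  (1-u)+u=1\quad\text{if }b_j=1,
  \qquad
  (1-u)+(1-v/u)\,u=1-v\quad\text{if }b_j=0 .
\]
This proves \eqref{eq:local}. Its right side does not depend on $a$, so
evaluating the nested sums from the inside out gives $\prod_jG_b^{[j]}=G_b$.
\end{proof}

\begin{example}
For $n=2$, $r=0$ and $b=(0,1,0)$, the elements $a\letb b$ are $(0,0,0)$,
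$(0,0,1)$ and $b$. The expansion of $G_b$ is
\[
  \frac{1-t_2Y_2}{(1-t_1)(1-t_2)}
  =1+(1-Y_2)\cdot\frac{t_2}{1-t_2}+\frac{t_1(1-t_2Y_2)}{(1-t_1)(1-t_2)} .
\]
\end{example}

\subsection{Proof of skew \texorpdfstring{$\HLS$}{HLS} reciprocity}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $a=(a^{(1)},\dots,a^{(g)})\in P_{\bfn,\bfr}$, define $\kappa_a$, $G_a$ and
$F_a$ as products over the components, using the variables $Y_{i,j}$ and
$t_{i,j}$ for $a^{(i)}$. Multiplying the $g$ instances of
Lemma~\ref{t:expansion} gives \eqref{eq:FG} for $P=P_{\bfn,\bfr}$.

As a power series in $\bft$ over $\Bbbk$, the function $F_a$ is the monomial
$\bft^a\coloneqq\prod_{i,j}t_{i,j}^{a^{(i)}_j}$ times a series with nonzero
constant term. So the $F_a$ are linearly independent: if $\bft^a$ has least
degree among the $a$ that occur in a nontrivial linear combination, then it
cannot cancel. Finally, the table gives $\kappa_{\hat0}=1$ and
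$\kappa_{\hat1}=(-1)^NK(\bfY)$. Since $H_{\hat1}=\HLS_{\bfn,\bfr}(\bfY;\bfX)$,
the theorem is the case $b=\hat1$ of Lemma~\ref{t:criterion}.
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Relation to earlier work}

Equation~\eqref{eq:reverse} shows that the inverse of the matrix $(w_{a,b})$ is
$(\kappa_a^{-1}\kappa_b\,\ol{w_{a,b}})$. Thus \cite[Lemmas~5.3 and~5.4]{AB}, on
which the original proof rests, are by-products of ours. Like the induction
in~\cite{AB}, our summation removes the last coordinate first. The saving comes
from the fact that \eqref{eq:FG} is linear in the weights, whereas the inversion
formula is quadratic in them.

The inversion formula says that $w$, suitably signed, is a multivariate analog
of a $P$-kernel. Our derivation of it parallels Stanley's observation that
$f^{-1}\ol f$ is a kernel for every suitable invertible $f$ in the incidence
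algebra; see \cite[Theorem~6.5]{Stanley} and \cite[Section~2.2]{Proudfoot}. In
fact, if $a,b\in P_{n,0}$ have the same number of nonzero entries and all the
$Y_j$ are equal, then $w_{a,b}$ is, up to sign, a parabolic $R$-polynomial of
the symmetric group, by a formula of Brenti \cite[Corollary~3.2]{Brenti}.

\subsection{Arbitrary multisets}

For $A=(m_0,\dots,m_n)\in\NN_0^{n+1}$, let
$P_A\coloneqq\prod_{j=0}^n\{0,\dots,m_j\}$, with $s_j$, $\Delta_j$ and $\letb$
defined as before. Adin and Bauer \cite[Problem~6.2]{AB} asked for polynomial
weights on $P_A$ that extend the case $A=(r,1,\dots,1)$ and give a
self-reciprocal series. Lemma~\ref{t:criterion} suggests choosing the functions
$G_a$ first, and reading the weights off the expansion. This leads to the
following definition.

\begin{defn}
For $0\le\alpha,\beta\le m$ and $d\in\ZZ$, put
\[
  R^m_{\alpha,\beta}(d;q)\coloneqq
  \sum_{\substack{k,e\ge0\\k+e=\alpha}}
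  \binom{\beta}{e}_q\binom{m-\beta}{k}_q\,q^{k(\beta-e)}
  \prod_{l=0}^{k-1}(1-q^{d-l}).
\]
For $a,b\in P_A$ let
$w^{[j]}_{a,b}\coloneqq R^{m_j}_{a_j,b_j}(\Delta_j(a,b);Y_j)$ and
$w_{a,b}\coloneqq\prod_{j=0}^nw^{[j]}_{a,b}$. Define $\HLS_A(\bfY;\bfX)$ as in
Definition~\ref{def:HLS}, using $P_A$ and these weights.
\end{defn}

If $d\ge0$, only the terms with $k\le d$ and $e\le\beta$ survive. Then
$R^m_{\alpha,\beta}(d;q)$ lies in $\ZZ[q]$, and vanishes for $\alpha>\beta+d$.
So $w_{a,b}$ is a polynomial if $a\letb b$. Otherwise it is zero, as we see from
the least $j$ with $\Delta_{j+1}(a,b)<0$. Moreover,
$R^m_{\alpha,\beta}(0;q)=\binom\beta\alpha_q$, whence $w_{a,a}=1$. For $m=1$ we
have $R^1_{1,0}(d;q)=1-q^d$, and the other three values are $1$. As
$\Delta_0=0$, we recover Definition~\ref{def:w} when $A=(r,1,\dots,1)$.

\begin{theorem}\label{t:multiset}
For every $A=(m_0,\dots,m_n)\in\NN_0^{n+1}$,
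\[
  \HLS_A(\bfY^{-1};\bfX^{-1})
  =(-1)^{m_0+\dots+m_n}X_{\hat1}
  \prod_{j=0}^nY_j^{-\binom{m_j}{2}-m_js_j(A)}\cdot\HLS_A(\bfY;\bfX).
\]
\end{theorem}

\begin{proof}
Fix $j$, and write $q=Y_j$, $m=m_j$, $\alpha=a_j$, $\beta=b_j$,
$d=\Delta_j(a,b)$ and $u=t_jq^{s_j(a)}$. Let
$\Pi_k(x)\coloneqq\prod_{l=k+1}^m(1-xq^l)$, and replace the table by
\[
  \kappa_a^{[j]}=(-1)^\alpha q^{\binom\alpha2+ms_j(a)},\qquad
  G_a^{[j]}=\frac{\Pi_\alpha(u)}{\Pi_0(t_j)},\qquad
  F_a^{[j]}=u^\alpha q^{\alpha^2}G_a^{[j]} .
\]
Inverting the variables multiplies $G_a^{[j]}$ by
$(-u)^\alpha q^{\binom{\alpha+1}{2}-ms_j(a)}$, so $F_a=\kappa_a\ol{G_a}$. The
rest of Section~\ref{sec:proof} applies unchanged once we check
\eqref{eq:local}, which now reads
\begin{equation}\label{eq:localA}
  \Pi_\beta(q^du)=\sum_{\alpha=0}^m
  R^m_{\alpha,\beta}(d;q)\,u^\alpha q^{\alpha^2}\,\Pi_\alpha(u).
\end{equation}
With $(x;p)_k\coloneqq\prod_{l=0}^{k-1}(1-xp^l)$, the $q$-Chu--Vandermonde
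identity \cite[Chapter~1]{GR} can be written as
\[
  (xz;p)_M=\sum_{k=0}^M\binom Mk_p\,x^k\,(z;p)_k\,(x;p)_{M-k}.
\]
Take $p=q^{-1}$, $M=m-\beta$, $x=uq^m$ and $z=q^d$. Since
$\binom Mk_p=q^{-k(M-k)}\binom Mk_q$, we obtain
\[
  \Pi_\beta(q^du)=\sum_{k=0}^{m-\beta}\binom{m-\beta}{k}_q
  u^kq^{k(\beta+k)}\,\Pi_{k+\beta}(u)\prod_{l=0}^{k-1}(1-q^{d-l}).
\]
Lemma~\ref{t:durfee} with $t=uq^k$, multiplied by $\Pi_k(u)$, gives
\[
  \Pi_{k+\beta}(u)=\sum_{e=0}^{\beta}\binom\beta e_q
  u^eq^{e(k+e)}\,\Pi_{k+e}(u).
\]
Substituting this in the previous equation yields \eqref{eq:localA}, because
$k(\beta+k)+e(k+e)=k(\beta-e)+(k+e)^2$.
\end{proof}

As in the proof of Theorem~\ref{t:main}, the result extends to direct products
of the posets $P_A$. Maglione and Voll~\cite{MV} use the case $A=(0,1,\dots,1)$
to count lattices relative to a complete flag, which suggests the following
question.

\begin{problem}
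Interpret $\HLS_A$ in terms of lattices relative to a partial flag whose
successive quotients have ranks $m_0,\dots,m_n$.
\end{problem}

\end{document}
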